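\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fw}{\operatorname{fw}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fl}{\mathrm{Fl}}

\title{A Complexity Dichotomy for Three-Color Flood-It\\ on Minor-Free Boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify three-color \textsc{Flood-It}, in both its free and fixed-pivot forms, on every graph class that is closed under edge contraction and excludes a fixed minor. If the class contains all spiders or all flowers (bouquets of cycles), both games are NP-complete. In every other case they are solvable in quasi-polynomial time, and in polynomial time if the excluded minor is an apex-forest. The quasi-polynomial case cannot be removed. Under the Exponential Time Hypothesis, both games are NP-intermediate on an explicit contraction-closed class of series-parallel graphs.

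The classification is governed by one parameter. A graph has \emph{front width} at most $w$ if every connected set can be enclosed, within distance $w$, by a boundary of at most $w$ vertices. On such graphs with $N$ vertices, we solve the fixed-pivot game in $N^{O(w)}$ time and the free game in $N^{O(w^2)}$ time. This contains Zhou's theorem on the free game on fixed-height grids, and it settles the fixed-pivot question of Meeks and Scott. Under a circuit-size hypothesis for SAT, an arbitrary minor-free class admits a quasi-polynomial algorithm if and only if its front width is polylogarithmic.

The proof includes a structural theorem about all connected graphs: a graph that contracts to neither a long path nor a long cycle has polylogarithmic diameter.
\end{abstract}

\section{Introduction}
In a flooding game, the player repeatedly recolors a monochromatic component of a vertex-colored graph and tries to reach a single color quickly. In \textsc{Fixed-Flood-It}, the original puzzle, the recolored component must contain a prescribed pivot. In \textsc{Free-Flood-It}, any component may be chosen. Two colors are easy on every graph. Three colors make both games NP-hard on square grids, as shown by Clifford, Jalsenius, Montanaro, and Sach~\cite{CJMS}, and also on trees~\cite{LNT,FSPS}. We ask which boards make this first hard palette tractable.

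Narrow grids have been the test case. Meeks and Scott~\cite{MSgraphs} proved that four colors are NP-hard on $3\times n$ boards. They then asked for the complexity of both three-color games on $k\times n$ boards with fixed $k\ge3$~\cite[Problem 1]{MS2n}. Zhou~\cite{Zhou} recently solved the free game in $N^{O(k^2)}$ time by a pushdown system that scans the columns. His algorithm extends to graphs supplied with a sequence of small connected layers. He left open the fixed-pivot game and asked whether the layer condition can be weakened. Other known tractable cases include graphs with polynomially many connected sets~\cite{MStrees}, AT-free graphs for the fixed-pivot game~\cite{Hon}, and several classes defined by forbidden induced subgraphs~\cite{RS,DRS}.

We answer both of Zhou's questions as part of a classification. Flooding merges adjacent regions, so every position of a game is a contraction of the initial board. It is therefore natural to consider classes closed under contraction. Among those that exclude a minor, which include all contraction-closed classes of planar boards, we show that NP-hardness has exactly two sources: spiders and flowers. Table~\ref{tab:results} compares the results with earlier work.

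\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}Xll>{\raggedright\arraybackslash}X@{}}
\toprule
Graph class & Colors & Game & Result\\
\midrule
Square grids; trees & 3 & Both & NP-complete~\cite{CJMS,LNT,FSPS}.\\
$3\times n$ grids & 4 & Both & NP-complete~\cite{MSgraphs}.\\
$k\times n$ grids; connected layers of size $k$ & 3 & Free & $N^{O(k^2)}$ time~\cite{Zhou}.\\
\midrule
$k\times n$ grids & 3 & Fixed & $N^{O(k)}$ time, Corollary~\ref{cor:grids}.\\
Front width at most $w$ & 3 & Both & $N^{O(w^2)}$ time, Theorem~\ref{thm:algorithm}.\\
Minor-free, contraction-closed & 3 & Both & NP-complete or quasi-polynomial, Theorem~\ref{thm:dichotomy}.\\
Apex-forest-minor-free, contraction-closed & 3 & Both & NP-complete or polynomial, Theorem~\ref{thm:dichotomy}.\\
Any minor-free class & 3 & Both & Quasi-polynomial iff front width is polylogarithmic (conditional), Theorem~\ref{thm:allclasses}.\\
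\bottomrule
\end{tabularx}
\caption{Earlier results appear above the middle rule, and results of this paper below it.}
\label{tab:results}
\end{table}

Several ingredients come from earlier work. Zhou's key observation, that a chain of moves avoiding one of three colors must alternate, is also the only property of three colors that our algorithm uses. We combine it with the arch factorization of words~\cite{Hebrard}. Our derivations are a variant of painting trees~\cite{RS,Zhou}, and their join rule corresponds to the subadditivity proved by Meeks and Scott~\cite{MStrees}. Keeping one partial solution for each possible requirement is the method of representative families~\cite{Monien}. The hardness coloring adapts the diamonds of~\cite{CJMS}. On the structural side, our hubs are related to the fat star minors of Georgakopoulos and Papasoglu~\cite{GP}, and contraction to paths and cycles has long been studied as a decision problem~\cite{BV}.

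The remaining sections proceed in the following order.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:main} presents the theorems.
\item Section~\ref{sec:algorithm} gives the algorithms. Section~\ref{sec:structure} finds spiders and flowers in minor-free graphs of large front width.
\item Section~\ref{sec:lower} proves the lower bounds and completes the classification. Section~\ref{sec:conclusion} lists what remains open.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}
\subsection{Graphs and Contractions}
A board is a finite simple connected graph $G=(V,E)$ with $N=|V|$ vertices. The case $N=1$ is trivial, and we ignore it in bounds. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. The boundary $\partial S$ is the set of vertices outside $S$ with a neighbor in $S$, and $\Ball(S,r)$ is the set of vertices at distance at most $r$ from $S$. Two sets \emph{touch} if they intersect or an edge joins them.

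A \emph{contraction} of $G$ is obtained by partitioning $V$ into connected \emph{bags} and making two bags adjacent exactly when an edge joins them. A minor is a subgraph of a contraction. A class of boards is \emph{minor-free} if some fixed graph is a minor of none of its members. Such a class excludes $K_{h,h}$ for some $h$. An \emph{apex-forest} is a graph that becomes a forest after one vertex is deleted.

For $\ell\ge2$, take $\ell$ disjoint paths with $\ell$ vertices each, and add a center. Joining the center to one end of each path gives the \emph{spider} $\Sp_\ell$. Joining it to both ends gives the \emph{flower} $\Fl_\ell$. Each spider contracts to all smaller spiders, and each flower to all smaller flowers.

For $s\ge1$, the \emph{cone} $\Lambda_s$ is the complete binary tree of height $s$ together with an \emph{apex} adjacent to all its leaves. It has $2^{s+1}$ vertices. Every apex-forest is a minor of some cone. Indeed, extend the forest to a tree and attach a pendant vertex to every node. The result is a contraction of a large binary tree, and the bag of each pendant vertex contains a leaf of that binary tree.

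\subsection{The Two Flooding Games}
An instance consists of a board and a coloring $f:V\to\{0,1,2\}$, which need not be proper. A move gives a new color to one maximal monochromatic connected set. In the fixed-pivot game, this set must contain a pivot $p$ specified in the input. The decision problems ask whether at most $b$ moves can make the board monochromatic. Since $N-1$ moves always suffice, both are in NP. We write $F(G,f)$ for the free optimum. Contracting the monochromatic components changes neither optimum. Quasi-polynomial time means $2^{(\log N)^{O(1)}}$ time.

A \emph{stroke} $(S,a)$ overwrites a connected set $S$ with color $a$. A sequence of strokes \emph{paints} a set $R$ if the strokes have union $R$ and leave every $v\in R$ with color $f(v)$. We need one direction of the painting equivalence of Rosenke and Scheibner~\cite{RS}, and include a short proof.

\begin{proposition}[\cite{RS}]
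\label{prop:painting}
If $t$ strokes paint $V$, then $F(G,f)\le t-1$.
\end{proposition}
\begin{proof}
This is clear for $t=1$. Otherwise enlarge the first stroke to $V$, and let $Q$ be the monochromatic component of $f$ containing the last stroke. Delete the last stroke and add $Q$ to every remaining stroke that meets it. The resulting coloring is constant on $Q$ and agrees with $f$ elsewhere. It is thus reached from $f$ by at most one move, and induction applies.
\end{proof}

\subsection{Front Width}
\begin{definition}[Front width]
A \emph{$w$-enclosure} of a connected set $S$ is a connected set $K$ with
\[
S\subseteq K\subseteq\Ball(S,w)\qquad\text{and}\qquad|\partial K|\le w.
\]
The \emph{front width} $\fw(G)$ is the least integer $w\ge1$ such that every connected set has a $w$-enclosure.
\end{definition}

\begin{lemma}
\label{lem:monotone}
Contraction does not increase front width.
\end{lemma}
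\begin{proof}
Given a connected set $S'$ of bags, take a $w$-enclosure $K$ of their union. Consider the bags contained in $K$, and let $K'$ be their component containing $S'$. Then $K'\subseteq\Ball(S',w)$. A bag in $\partial K'$ is connected, touches $K$, and is not contained in $K$. It therefore contains a vertex of $\partial K$, so $|\partial K'|\le w$.
\end{proof}

If $A$ is connected, the \emph{depth} of a component of $G-A$ is the largest distance from one of its vertices to $A$. We call $A$ an \emph{$(m,D)$-hub} if at least $m$ components of $G-A$ have depth at least $D$. The centers of $\Sp_\ell$ and $\Fl_\ell$ are $(\ell,\lceil\ell/2\rceil)$-hubs. A $(w+1,w+1)$-hub has no $w$-enclosure, since each deep component would contain a boundary vertex.

\section{Main Results}
\label{sec:main}
In all statements, ``both games'' means \textsc{Fixed-Flood-It} and \textsc{Free-Flood-It} with at most three colors. All algorithms are deterministic and return an optimal move sequence.

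\begin{theorem}[Dichotomy]
\label{thm:dichotomy}
Let $\mathcal C$ be a minor-free class of boards that is closed under contraction.
\begin{enumerate}
\item If $\mathcal C$ contains all spiders or all flowers, both games are NP-complete on $\mathcal C$.
\item Otherwise both games are solvable in quasi-polynomial time on $\mathcal C$. If, in addition, $\mathcal C$ excludes an apex-forest as a minor, they are solvable in polynomial time.
\end{enumerate}
\end{theorem}

In particular, there is a P versus NP-complete dichotomy for contraction-closed classes that are outerplanar or have bounded pathwidth. The upper bounds come from an algorithm that needs no excluded minor and no supplied decomposition.

\begin{theorem}[Small front width]
\label{thm:algorithm}
Given a three-colored board $G$ and an integer $w\ge\fw(G)$, the fixed-pivot game can be solved in $N^{O(w)}$ time and the free game in $N^{O(w^2)}$ time.
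\end{theorem}

In a $k\times n$ grid, the columns that meet a connected set form a $2k$-enclosure of it. The same holds for Zhou's connected layers of size at most $k$. Theorem~\ref{thm:algorithm} therefore recovers the $N^{O(k^2)}$ bounds of~\cite{Zhou} and resolves the remaining half of~\cite[Problem 1]{MS2n}.

\begin{corollary}
\label{cor:grids}
Three-color Fixed-Flood-It on $k\times n$ boards is solvable in $N^{O(k)}$ time.
\end{corollary}

The fixed-pivot proof shows that the game has few reachable positions. The free game can have exponentially many. There we show that the rest of an optimal strategy asks only a short list of requirements of any substrategy, and we retain one substrategy for each list. The next theorem connects the algorithm to the two obstructions.

\begin{theorem}[Unavoidable contractions]
\label{thm:structure}
If a board $G$ has neither $K_{h,h}$ nor $\Lambda_s$ as a minor, and contracts to neither $\Sp_\ell$ nor $\Fl_\ell$, then
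\[
\fw(G)\le h\bigl(32\ell\,(6s\ell)^{\ell-1}\bigr)^h .
\]
The condition on $\Lambda_s$ always holds for $s=\lceil\log_2N\rceil$.
\end{theorem}

Front width also determines the complexity of classes with no closure property, much as treewidth does for constraint satisfaction~\cite{Marx}. Since suitable members of an arbitrary class may be hard to find, we use a nonuniform hypothesis.

\begin{theorem}[Arbitrary minor-free classes]
\label{thm:allclasses}
Assume that for some $\varepsilon>0$ and all sufficiently large $n$, SAT on inputs of length $n$ has no Boolean circuit of size $2^{n^\varepsilon}$. Let $\mathcal C$ be any minor-free class of boards. Each of the two games is solvable in quasi-polynomial time on $\mathcal C$ if and only if $\fw(G)\le(\log N)^{O(1)}$ for $G\in\mathcal C$.
\end{theorem}

Finally, the quasi-polynomial case really occurs. The Exponential Time Hypothesis (ETH)~\cite{IP} implies that 3-SAT with $n$ variables cannot be solved in $2^{o(n)}$ time.

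\begin{theorem}[Intermediate classes]
\label{thm:intermediate}
Assume ETH. For every $e\ge1$, there is a contraction-closed class of series-parallel graphs on which both games are solvable in quasi-polynomial time, but neither is solvable in $2^{O((\log N)^e)}$ time. On this class they are neither polynomial-time solvable nor NP-hard.
\end{theorem}

The hypotheses of Theorem~\ref{thm:dichotomy} are needed. Contractions of $3\times n$ grids have front width at most six and so omit large spiders and flowers, yet four colors are NP-hard on them~\cite{MSgraphs}. Proposition~\ref{prop:nominor} shows that the excluded minor cannot be dropped either.

\section{Algorithm and Proofs: Boards of Small Front Width}
\label{sec:algorithm}
Fix $w\ge\fw(G)$. By Lemma~\ref{lem:monotone}, we may contract the monochromatic components and assume that $f$ is proper. An enclosure means a $w$-enclosure. Every enclosure $K$ is a component of $G-\partial K$. Hence all enclosures lie in the family $\mathcal K$ of components of graphs $G-X$ with $|X|\le w$, which has size $N^{O(w)}$.

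\subsection{Counting Flooded Regions}
For a vertex set $S$ and a color $a$, put
\[
S\cdot a=S\cup\{v\in\partial S:f(v)=a\}.
\]
Define $S\cdot u$ for a word $u$ by applying its letters in order. By induction on $|u|$, we have $v\in S\cdot u$ exactly when some walk $v_0,\dots,v_j$ from $S$ to $v$ has $f(v_1)\cdots f(v_j)$ as a subsequence of $u$. We will use four properties.
\begin{enumerate}
\item[(P1)] The operation preserves unions and connectedness. The set $S\cdot u$ can only grow when $S$ grows or letters are inserted into $u$.
\item[(P2)] Since $f$ is proper, $S\cdot aa=S\cdot a$.
\item[(P3)] If $u$ contains all three colors, then $S\cdot u\supseteq\Ball(S,1)$.
\item[(P4)] If $q\in S\cdot u$ and every path from $S$ to $q$ meets $X$, there are $v\in X$ and a factorization $u=u_1u_2$ with $v\in S\cdot u_1$ and $q\in\{v\}\cdot u_2$.
\end{enumerate}

A word is \emph{reduced} if consecutive letters differ. A reduced word that omits a color is \emph{alternating}, and is determined by its length and its first two letters. Let $\mathcal W$ consist of the reduced words of length less than $N$ that are concatenations of at most $2w$ alternating words. Then $|\mathcal W|\le(6N)^{2w}$. Call a word \emph{full} if it is a concatenation of $w$ words that each contain all three colors. If $u$ is full, then $S\cdot u$ contains every enclosure of $S$, by (P3).

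\begin{lemma}
\label{lem:words}
A reduced word of length less than $N$ either belongs to $\mathcal W$, or has both a full prefix in $\mathcal W$ and a full suffix in $\mathcal W$.
\end{lemma}
\begin{proof}
Repeatedly cut off the shortest prefix containing all three colors. Each piece is an alternating word followed by one letter. If fewer than $w$ cuts are possible, the word consists of at most $2w-1$ alternating words. Otherwise the first $w$ pieces form the required prefix. Suffixes are symmetric.
\end{proof}

Let $\mathcal R$ be the family of all sets $\{v\}\cdot u$, over all vertices $v$ and all words $u$.

\begin{lemma}[Few regions]
\label{lem:regions}
The family $\mathcal R$ has size $N^{O(w)}$ and can be listed in $N^{O(w)}$ time.
\end{lemma}
\begin{proof}
Write $R=\{v\}\cdot u$ with $u$ as short as possible. Every letter adds a vertex, so $|u|<N$, and $u$ is reduced by (P2). At most $N|\mathcal W|$ sets arise with $u\in\mathcal W$. Otherwise $u=u'u''$ with $u''\in\mathcal W$ full. Let $K$ be an enclosure of $S=\{v\}\cdot u'$. Then $K\subseteq R=S\cdot u''$. For $q\in R\cap\partial K$, let $u_q$ be what remains of $u''$ after the shortest prefix that absorbs $q$ when applied to $S$. By (P4) and (P1),
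\[
R=K\cup\bigcup_{q\in R\cap\partial K}\{q\}\cdot u_q .
\]
Thus $R$ is determined by $K$, by $u''$, and by at most $w$ pairs consisting of a vertex and a position in $u''$. This gives the count. To list $\mathcal R$, start from the singletons and search under the operations $R\mapsto R\cdot a$.
\end{proof}

After the word $u$ is played at a pivot $p$, the component of $p$ is $\{p\}\cdot u$ and all other vertices have their initial colors. A breadth-first search in $\mathcal R$ from $\{p\}$ to $V$ therefore proves the fixed-pivot part of Theorem~\ref{thm:algorithm}.

\subsection{From Flooding Sequences to Derivations}
In the free game, several regions grow and merge. We record this process by a tree in which different branches are allowed to overlap.

\begin{definition}[Derivation]
\label{def:derivation}
A \emph{derivation} is a rooted tree in which each node $x$ has a color $c(x)$ and a region $S_x$, and is of one of three types.
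\begin{itemize}
\item A \emph{seed} is a leaf with $S_x=\{v\}$ and $c(x)=f(v)$ for some vertex $v$.
\item A \emph{move} has one child $y$, an arbitrary color, and region $S_x=S_y\cdot c(x)$.
\item A \emph{join} has two children $y,z$, neither a seed, whose regions touch. It has $c(x)=c(y)=c(z)$ and $S_x=S_y\cup S_z$.
\end{itemize}
The color and region of the derivation are those of its root. Its \emph{cost} is its number of moves.
\end{definition}

We write $T_x$ for the subtree of $T$ rooted at $x$. By induction, $S_x$ is connected, contains the vertices of the seeds in $T_x$, and satisfies $S_x\cdot c(x)=S_x$. A derivation has cost zero exactly when it is a single seed. If its cost is $t\ge1$, every seed is the child of a move, so it has fewer than $3t$ nodes.

\begin{lemma}
\label{lem:derivation}
Let $T$ be a derivation of cost $t$ with region $R$. Take the strokes $(S_y,c(y))$ for which $y$ is the root or the child of a move, ordered with ancestors first. These $t+1$ strokes paint $R$. Moreover, the least cost of a derivation with region $V$ is $F(G,f)$.
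\end{lemma}
\begin{proof}
Let $v\in R$, and let $y$ give the last stroke containing $v$. Descend from $y$ through joins to a seed or move $z$ with $v\in S_z$. Then $c(z)=c(y)$. If $z$ is a move, its child gives a later stroke, which does not contain $v$. In either case $f(v)=c(z)$, proving the first assertion. Proposition~\ref{prop:painting} now shows that a derivation with region $V$ costs at least $F(G,f)$.

Conversely, follow an optimal flooding sequence. For each current monochromatic component $Q$, maintain a derivation with the color of $Q$ whose region contains $Q$. Initially these are seeds. When $Q$ is recolored to $a$, put a move of color $a$ above its derivation. Then join it, one at a time, with the derivations of the neighboring components of color $a$. If one of these is a seed, the new move has already absorbed its vertex, and we omit it. The total cost increases by one per flooding move.
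\end{proof}

Let $\varphi(T)$ count the pairs of moves of which one is a strict ancestor of the other. Call $T$ \emph{best} if it has region $V$ and cost $F(G,f)$, and maximizes $\varphi$ subject to this.

The \emph{future word} $\omega(x)$ lists the colors of the moves strictly above $x$, read toward the root. In a best derivation it has length less than $N$. It is also reduced, because a move with the same color as its child adds nothing and could be deleted.

\subsection{Two Exchange Arguments}
\begin{lemma}[Few nearby seeds]
\label{lem:seeds}
Let $x$ be a node of a best derivation $T$. At most $2w+1$ seeds outside $T_x$ have their vertex in $\Ball(S_x,w)$.
\end{lemma}
\begin{proof}
Suppose there are $q$ such seeds, and let $t$ be the cost of $T_x$. Since $S_x\cdot c(x)=S_x$, playing the two other colors absorbs $\partial S_x$. Repeating this, we extend $T_x$ by $2w$ moves to a derivation with region $R\supseteq\Ball(S_x,w)$. By Lemma~\ref{lem:derivation}, $t+2w+1$ strokes paint $R$.

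In the painting of $V$ given by $T$, delete the $t$ strokes belonging to children of moves in $T_x$, and delete the strokes of the $q$ seeds. All deleted strokes lie inside $R$. Appending the painting of $R$ therefore gives a painting of $V$. It has $F(G,f)+1+(2w+1-q)$ strokes, so $q\le2w+1$ by Proposition~\ref{prop:painting}.
\end{proof}

\begin{lemma}[Overlapping regions]
\label{lem:overlap}
If nodes $y,z$ of a best derivation have the same color and intersecting regions, then one of $\omega(y),\omega(z)$ is a suffix of the other.
\end{lemma}
\begin{proof}
Suppose not. Then the lowest common ancestor of $y$ and $z$ is a join $x$ different from both, and each of the paths from $y$ and $z$ to $x$ has a move in its interior. Replace $y$ and $z$ by the children of the lowest such moves. Their colors are unchanged and their regions still intersect. Let $\alpha$ and $\beta$ be the chains of nodes strictly between $x$ and these two nodes, with their side subtrees attached. The lowest node of each chain is a move.

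Rebuild $T_x$ as follows. First join $T_y$ and $T_z$. If one of them is a seed, its vertex belongs to the other's region, and we use just the other. Place $\alpha$ above the result, and place $\beta$ above $\alpha$. This is allowed because a move accepts a child of any color. All nodes of the two chains keep their colors, and their regions can only grow, so their joins remain valid. The new subtree has color $c(x)$ and its region contains $S_x$. Hence the joins above it remain valid too.

We obtain a derivation with region $V$ and the same cost. Every ancestor relation between moves survives, and the lowest move of $\beta$ is now above the lowest move of $\alpha$. This increases $\varphi$, a contradiction.
\end{proof}

\subsection{Replacing a Subtree}
\begin{definition}[Test]
A \emph{test} is a tuple $(t,a,Z,u,U)$, where $0\le t<N$, $a$ is a color, $Z$ is a set of at most $4w+1$ vertices, $u\in\mathcal W$, and
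\[
U=K\setminus(R_1\cup\dots\cup R_q),\qquad K\in\mathcal K,\quad R_i\in\mathcal R,\quad 0\le q\le3w+1 .
\]
A derivation \emph{passes} the test if it has cost $t$ and color $a$, and its region $S$ satisfies $Z\subseteq S$ and $U\subseteq S\cdot u$.
\end{definition}

By Lemma~\ref{lem:regions}, all tests can be listed in $N^{O(w^2)}$ time. Each can be checked in polynomial time.

\begin{lemma}[Replacement]
\label{lem:replacement}
For every node $x$ of a best derivation $T$, the subtree $T_x$ passes a test with the following property. If $T'$ passes the same test and $\varphi(T')\ge\varphi(T_x)$, then replacing $T_x$ by $T'$ and recomputing the regions gives a best derivation.
\end{lemma}
\begin{proof}
Put $S=S_x$ and choose an enclosure $K$ of $S$. Let $Y$ consist of $\partial K$ and the vertices of $K$ that carry a seed outside $T_x$. Lemma~\ref{lem:seeds} gives $|Y|\le3w+1$.

We first separate the contribution of $T_x$ from the rest. Put $O_x=\varnothing$, and define $O_y$ for nodes outside $T_x$ by the same three formulas that define $S_y$. Let $O$ be the value at the root. For $y$ on the path from $x$ to the root, define $u_y$ by $\omega(x)=u_y\omega(y)$. By (P1),
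\begin{equation}
\label{eq:split}
S_y=(S\cdot u_y)\cup O_y,
\qquad
O=\bigcup_{\text{seeds }z\notin T_x}S_z\cdot\omega(z).
\end{equation}
Substituting a derivation with region $S'$ turns these regions $S_y$ into $(S'\cdot u_y)\cup O_y$. No other region outside $T_x$ changes.

\emph{The set $U$.} We show that $U=K\setminus O$ has the form required of a test. Fix $v\in Y\cap O$. A lowest node $y$ with $v\in O_y$ is a seed or a move, has color $f(v)$, and satisfies $v\in S_y$. By Lemma~\ref{lem:overlap}, the future words of all these lowest nodes are suffixes of the longest one, which we call $\omega_v$. Consequently $\omega(y)$ is a suffix of $\omega_v$ whenever $v\in O_y$. The set $R_v=\{v\}\cdot\omega_v$ belongs to $\mathcal R$ and is contained in $O$.

Now let $q\in K\cap O$. By~\eqref{eq:split}, $q\in\{v_0\}\cdot\omega(z)$ for a seed $z\notin T_x$ with vertex $v_0$. If $v_0\in Y$, then $q\in R_{v_0}$. Otherwise $v_0\notin K$, and (P4) gives $v\in\partial K$ and $\omega(z)=u_1u_2$ with $v\in\{v_0\}\cdot u_1$ and $q\in\{v\}\cdot u_2$. Some node $y$ at or above $z$ then has $v\in O_y$ and $\omega(y)=u_2$, so $q\in R_v$. This proves
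\[
U=K\setminus\bigcup_{v\in Y\cap O}R_v .
\]

\emph{The word $u$.} Since $V=(S\cdot\omega(x))\cup O$, we have $U\subseteq S\cdot\omega(x)$. If $\omega(x)\in\mathcal W$, put $u=\omega(x)$. Otherwise let $u\in\mathcal W$ be a full prefix of $\omega(x)$, so that $K\subseteq S\cdot u$. In both cases $u$ is a prefix of $\omega(x)$ and $U\subseteq S\cdot u$.

\emph{The set $Z$.} For each $v\in\partial K\cap(S\cdot\omega(x))$, take the shortest prefix $u'$ of $\omega(x)$ with $v\in S\cdot u'$. Put into $Z$ a vertex $q\in S$ with $v\in\{q\}\cdot u'$. By (P4), these at most $w$ vertices ensure that
\begin{equation}
\label{eq:outside}
(S\cdot u')\setminus K\subseteq Z\cdot u'
\qquad\text{for every prefix $u'$ of $\omega(x)$.}
\end{equation}
Next consider a join strictly above $x$. Let $y$ be its child toward $x$ and $z$ its other child, so that $O_z=S_z$. Call the join \emph{critical} if $S_z$ meets $Y$ but does not touch $O_y$. The sets $O_y$ increase toward the root, and each critical join adds a new vertex of $Y$. There are thus at most $3w+1$ critical joins. At each of them, $S_z$ touches $S\cdot u_y$. Add to $Z$ a vertex $q\in S$ such that $S_z$ touches $\{q\}\cdot u_y$. Now $Z\subseteq S$ and $|Z|\le4w+1$.

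\emph{The replacement.} Complete the test with the cost and color of $T_x$. Then $T_x$ passes it. Let $T'$ also pass it, with region $S'$. The two costs agree, so $T'$ is a seed only if $T_x$ is.

Consider a join above $x$, with children $y,z$ as before. We must show that $S_z$ touches $(S'\cdot u_y)\cup O_y$. This is clear if $S_z$ touches $O_y$, and follows from $Z\subseteq S'$ if the join is critical. In the remaining case, $S_z$ avoids $Y$ and touches $S\cdot u_y$. It contains the vertex of a seed outside $T_x$, and this vertex is not in $K$ because it is not in $Y$. Since $S_z$ is connected and avoids $\partial K$, it does not touch $K$. It therefore touches $(S\cdot u_y)\setminus K$, which is contained in $S'\cdot u_y$ by~\eqref{eq:outside}. So the new tree is a derivation.

Its region $(S'\cdot\omega(x))\cup O$ contains $U\cup O\supseteq K$, and contains $V\setminus K$ by~\eqref{eq:outside}. Its cost is unchanged. Because $T'$ and $T_x$ have equally many moves, $\varphi$ changes by exactly $\varphi(T')-\varphi(T_x)\ge0$. The new derivation is therefore best.
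\end{proof}

\subsection{Algorithm Analysis}
Let $\mathcal P_0$ be the set of all seeds. Given $\mathcal P_i$, the \emph{candidates} are its members, the derivations obtained by adding one move above a member, and the valid joins of two members. For every test that some candidate passes, retain one passing candidate with the largest value of $\varphi$. The retained candidates form $\mathcal P_{i+1}$. After $3N$ stages, return the least cost of a member with region $V$.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Only the free game remains. Each $\mathcal P_i$ contains $N^{O(w^2)}$ derivations with $O(N)$ nodes each, which gives the running time. By Lemma~\ref{lem:derivation}, no member with region $V$ costs less than $F(G,f)$.

Fix a best derivation $T$. We claim that, for every $i$, its maximal subtrees of height at most $i$ can be replaced by members of $\mathcal P_i$ so that the result is best. For $i=0$ no change is needed. Suppose the replacements have been made for $i$. Each maximal subtree of $T$ of height at most $i+1$ has then become a candidate for $\mathcal P_{i+1}$. Process these disjoint subtrees one at a time. For each, apply Lemma~\ref{lem:replacement} in the current best derivation, and substitute the candidate retained for the resulting test. The derivation stays best and the other subtrees are unaffected. This proves the claim.

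Since $T$ has height less than $3N$, the family $\mathcal P_{3N}$ contains a best derivation. The algorithm thus computes $F(G,f)$. To obtain a move sequence, try the at most $2N$ first moves, keep one that lowers the optimum by one, and repeat.
\end{proof}

\section{Structure: Boards of Large Front Width}
\label{sec:structure}
We prove Theorem~\ref{thm:structure} in two steps. In a minor-free graph, large front width yields a hub. Each deep component of the hub then contracts to a leg of a spider or a petal of a flower.

\subsection{Finding a Hub}
\begin{lemma}
\label{lem:hub}
Let $h,m,D$ be positive integers. If $G$ has no $K_{h,h}$ minor and $\fw(G)>h(16mD)^h$, then $G$ has an $(m,D)$-hub.
\end{lemma}
\begin{proof}
Put $w=h(16mD)^h$, and choose a connected set $S$ with no $w$-enclosure. The \emph{level} of a vertex is its distance from $S$. Suppose a set $X\subseteq V\setminus S$ of size at most $w$ met every path of $G-S$ from level $1$ to level $w+1$. The component of $G-X$ containing $S$ would then be a $w$-enclosure. By Menger's theorem, there are therefore $w$ disjoint paths, each visiting all levels $1,\dots,w$.

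We claim that one of the levels $8Di$, for $1\le i\le h$, contains $2m$ vertices at pairwise distance greater than $4D$. Otherwise each of these levels lies within distance $4D$ of fewer than $2m$ centers on that level. Process the $h$ levels in turn, discarding paths as follows. Suppose $n\ge16mD$ paths remain at step $i$. At least $n/2$ of them contain no center, and each of these has distance between $1$ and $4D$ from some center. Hence at least $n/(16mD)$ paths have the same distance $j\in\{1,\dots,4D\}$ from the same center $v$. Keep only those paths, and put $X_i=\Ball(v,j-1)$. This connected set is disjoint from every retained path and adjacent to each. The sets $X_i$ occupy disjoint ranges of levels, and at least $h$ paths survive all steps. Together they form a $K_{h,h}$ minor, a contradiction.

Let $b_1,\dots,b_{2m}$ be the vertices given by the claim, and let $\lambda$ be their level. Put
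\[
A_0=\Ball(S,\lambda-D),\qquad B_i=\Ball(b_i,D-1).
\]
No two balls $B_i$ touch. Each is disjoint from the connected set $A_0$ and adjacent to it. Call the components of $G-A_0-\bigcup_iB_i$ \emph{pieces}. A piece is a \emph{link} if it is adjacent to at least two balls but not to $A_0$.

If a link $J$ is adjacent to $B_i$ and $B_j$, a path from $b_i$ to $b_j$ in $B_i\cup J\cup B_j$ has a vertex at distance exactly $2D$ from $b_i$. This vertex is at distance at least $2D$ from all of $b_1,\dots,b_{2m}$. It therefore lies in $J$, at distance more than $D$ from every ball and hence from $V\setminus J$. If there are $m$ links, the complement of their union is connected and is an $(m,D)$-hub.

Otherwise, mark one adjacent ball for each link. At least $m$ balls remain unmarked. For each unmarked ball $B_i$, let $H_i$ be its union with the pieces whose boundary lies in $B_i$. These sets are connected, and no two touch. The complement $A$ of their union consists of $A_0$, the marked balls, and pieces adjacent to $A_0$ or to a marked ball. Thus $A$ is connected. Each $H_i$ is a component of $G-A$, and $b_i$ shows that its depth is at least $D$.
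\end{proof}

\subsection{Contracting a Deep Component}
Depth alone does not give a leg or a petal. The cones have unbounded diameter but, by the argument of Lemma~\ref{lem:gamma} below, contract only to short paths and cycles. The next lemma shows that a large cone minor is the only obstacle.

\begin{lemma}
\label{lem:step}
Let $G$ have no $\Lambda_s$ minor, let $A$ be connected, and let $H$ be a component of $G-A$ of depth at least $6s\ell D$, where $\ell\ge2$ and $D\ge1$. Then one of the following holds.
\begin{enumerate}
\item $H$ has a partition into connected sets $Q,H'$ such that $H'$ has no neighbor in $A$ and has depth at least $D$ as a component of $G-(A\cup Q)$.
\item $G[H]$ contracts to a path with $\ell$ bags, of which exactly the two end bags are adjacent to $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that neither holds. Let the level $\lambda(v)$ be the distance from $v$ to $A$, and call the vertices of $H$ at level $1$ \emph{terminals}. For $b\in H$ with $\lambda(b)>D$, the ball $B(b)=\Ball(b,D-1)$ lies in $H$ and contains no terminal. A \emph{branch} is a pair $(b,Q)$, where $b$ is such a vertex and $Q$ is a component of $G[H]-B(b)$ that contains a terminal. For every branch, $H\setminus Q$ is connected, and all edges from $Q$ to $H\setminus Q$ end in $B(b)$.

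Every such $b$ has at least two branches. Indeed, $H$ contains a terminal, and if $(b,Q)$ were the only branch, then $Q$ and $H'=H\setminus Q$ would satisfy the first conclusion.

\emph{Descending into a branch.} Let $(b,Q)$ be a branch with $\lambda(b)>3D$. Follow a path in $B(b)\cup Q$ from $b$ to a terminal, and stop at its first vertex $b'$ of level $\lambda(b)-2D$. The part traversed stays at levels at least $\lambda(b')$. The ball $B(b')$ is disjoint from $B(b)$, so it lies in $Q$. The connected set $H\setminus Q$ lies in a single component of $G[H]-B(b')$. Hence $b'$ has a branch $(b',Q')$ with $B(b')\cup Q'\subseteq Q$. The set $Q\setminus Q'$ is connected, since $Q$ is connected and $Q'$ attaches only to the connected set $B(b')$.

\emph{Splitting a branch.} Let $(b_0,Q_0)$ be a branch with $\lambda(b_0)>D+2D(\ell+1)$. We find two branches $(b,Q)$ whose sets $B(b)\cup Q$ are disjoint subsets of $Q_0$ and whose centers satisfy $\lambda(b)\ge\lambda(b_0)-2D(\ell+1)$.

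Descend $\ell$ times to obtain $(b_1,Q_1),\dots,(b_\ell,Q_\ell)$, and put $W_i=Q_i\setminus Q_{i+1}$. The bags
\[
H\setminus Q_0,\quad W_0,\ \dots,\ W_{\ell-1},\quad Q_\ell
\]
contract $G[H]$ to a path, because every edge of $G[H]$ leaving $Q_{i+1}$ ends in $B(b_{i+1})\subseteq W_i$. Both end bags contain terminals, the first because $b_0$ has a second branch. If no $W_i$ contained a terminal, merging the first three bags would give the second conclusion. So some $W_i$ contains a terminal.

This set $W_i$ is connected and contains $b_{i+1}$, so it contains a vertex $v$ of level $\lambda(b_{i+1})-2D$. Comparing levels shows that $B(v)$ avoids $B(b_i)$, $B(b_{i+1})$, and the path $P$ used to descend from $b_i$ to $b_{i+1}$. In particular, $B(v)\subseteq W_i$. The set
\[
(H\setminus Q_i)\cup P\cup B(b_{i+1})\cup Q_{i+1}
\]
is connected and avoids $B(v)$. Since $v$ has two branches, one of them is disjoint from this set. That branch and $(b_{i+1},Q_{i+1})$ are the required pair.

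\emph{Building a cone.} Start from a branch whose center has level at least $6s\ell D$. As $6s\ell D>D+2D(\ell+1)s$, we can split recursively for $s$ generations and obtain a complete binary tree of branches. Give a leaf $(b,Q)$ the bag $Q$. Give an internal node $(b,Q)$ with children $(b',Q')$ and $(b'',Q'')$ the bag $Q\setminus(Q'\cup Q'')$. This bag contains $B(b')$ and $B(b'')$, so it is connected as before. The bags are pairwise disjoint.

Some edge joins $Q'$ to $B(b')$. Its end in $Q'$ lies in no child branch of $Q'$, since all neighbors in $H$ of such a child lie in $Q'$. Thus the bags of a parent and a child are adjacent. Every leaf bag contains a terminal. With $A$ as the apex, we obtain a $\Lambda_s$ minor, a contradiction.
\end{proof}

\begin{lemma}[Leg or petal]
\label{lem:leg}
Let $G$ have no $\Lambda_s$ minor, let $A$ be connected, and let $H$ be a component of $G-A$ of depth at least $(6s\ell)^{\ell-1}$. There is a possibly empty set $H_0\subseteq H$ such that $A\cup H_0$ is connected and $G[H\setminus H_0]$ contracts to a path with $\ell$ bags. The bags adjacent to $A\cup H_0$ are either exactly one end bag or exactly the two end bags.
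\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:step} up to $\ell-1$ times, with $D=(6s\ell)^{\ell-2},\dots,6s\ell,1$. Whenever its first conclusion holds, continue with $A\cup Q$ and $H'$. If this happens every time, the $\ell-1$ sets $Q$ and the last set $H'$ form a path of bags in which only the first is adjacent to $A$. Take $H_0=\varnothing$. If the second conclusion occurs at some stage, let $H_0$ be the union of the earlier sets $Q$.
\end{proof}

Take $A$ to be one end of a longest shortest path, and $s=\lceil\log_2N\rceil$. Merging $H_0$ and the other components of $G-A$ into $A$ gives a statement about all graphs.

\begin{corollary}
\label{cor:diameter}
Let $\ell\ge2$. A connected graph with $N\ge2$ vertices that contracts to neither the path nor the cycle on $\ell+1$ vertices has diameter less than $(6\ell\lceil\log_2N\rceil)^{\ell-1}$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
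If the bound fails, Lemma~\ref{lem:hub} gives a $(2\ell,(6s\ell)^{\ell-1})$-hub $A$. Apply Lemma~\ref{lem:leg} to $2\ell$ deep components, and choose $\ell$ of them with the same outcome. Merge $A$, their sets $H_0$, and all other components of $G-A$ into one bag. The resulting contraction is $\Sp_\ell$ or $\Fl_\ell$, a contradiction. Finally, $\Lambda_s$ has more than $N$ vertices when $s=\lceil\log_2N\rceil$.
\end{proof}

\section{Lower Bounds and Classification}
\label{sec:lower}
\subsection{Hardness from a Hub}
An instance of \textsc{MSCS} consists of an integer $b$ and nonempty reduced words over $\{0,1,2\}$, none beginning with $0$. It asks whether the words have a common supersequence of length at most $b$. Lagoutte and Tavenas~\cite{LT} prove that this problem is NP-complete. We call the total length $L$ of the words the \emph{size} of the instance, and may assume $b\le L$.

\begin{lemma}
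\label{lem:hardness}
Given an MSCS instance of size $L$ and a board $G$ with a specified $(L(L+1),L)$-hub $A$, one can compute in polynomial time a three-coloring of $G$ and a pivot with the following property. In each game, $b$ moves suffice if and only if the MSCS instance is positive.
\end{lemma}
\begin{proof}
Assign to each word $b+1$ components of $G-A$ of depth at least $L$, using distinct components throughout. In a component assigned to $\sigma$, give a vertex at distance $d$ from $A$ the index $i=\min\{d,|\sigma|\}$ and the color $\sigma_i$. Every index $1,\dots,|\sigma|$ occurs. Color all remaining vertices $0$, and put the pivot in $A$.

Call a move \emph{central} if it recolors $A$. Any other move recolors vertices in only one component of $G-A$. Consider a component assigned to $\sigma$ in which no noncentral move is made. At every time, its vertices in the pivot's monochromatic component are those of index at most $i$, for some $i$, and its other vertices have their initial colors. Initially $i=0$, since $\sigma_1\ne0$. Since $\sigma$ is reduced, $i$ increases by exactly one when a central move plays $\sigma_{i+1}$, and is otherwise unchanged. The component is therefore absorbed exactly when $\sigma$ is a subsequence of the central moves.

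A shortest common supersequence is reduced and does not begin with $0$, so it can be played at the pivot, and it floods $G$. Conversely, in a free solution with at most $b$ moves, each word has an assigned component with no noncentral move. The central moves then form a common supersequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
For $\ell=L(L+1)$, the centers of $\Sp_\ell$ and $\Fl_\ell$ are $(L(L+1),L)$-hubs. Lemma~\ref{lem:hardness} gives the first case.

In the second case there are fixed $\ell,h$ such that no member of $\mathcal C$ contracts to $\Sp_\ell$ or $\Fl_\ell$, or has a $K_{h,h}$ minor. Theorem~\ref{thm:structure} with $s=\lceil\log_2N\rceil$ gives an explicit bound $w=O((\log N)^{h\ell})$ on the front width. If $\mathcal C$ excludes an apex-forest, it excludes a fixed cone, and $w$ is a constant. In either situation, apply Theorem~\ref{thm:algorithm}.
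\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allclasses}]
Theorem~\ref{thm:algorithm} gives one direction. For the other, let $\mathcal C$ exclude $K_{h,h}$. SAT reduces to MSCS in polynomial time, and the bound in Lemma~\ref{lem:hub} is polynomial in $m$ and $D$. Hence there is $\delta>0$ with the following property. Every $G\in\mathcal C$ of sufficiently large front width $w$ has a hub that suffices, in Lemma~\ref{lem:hardness}, for all SAT inputs of length $n=\lfloor w^\delta\rfloor$.

Suppose that one of the games is solvable on $\mathcal C$ in $2^{O((\log N)^e)}$ time, where $e\ge1$. Hardwiring $G$ and its hub gives a circuit of size $2^{O((\log N)^e)}$ for SAT on inputs of length $n$. Fix $a>e/(\delta\varepsilon)$. If the front width is not polylogarithmic on $\mathcal C$, then $w\ge(\log N)^a$ for arbitrarily large members. Their circuits have size $2^{O(w^{e/a})}=2^{o(n^\varepsilon)}$ for arbitrarily large $n$, contrary to the hypothesis.
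\end{proof}

\subsection{Classes of Intermediate Complexity}
Fix $s\ge1$. We define graphs $\Gamma_j$ with two distinguished vertices, called \emph{poles}. Let $\Gamma_0$ be a path with two edges, with its ends as poles. For $j\ge1$, take $\Lambda_s$ with its root and apex as poles. Replace each edge by three parallel copies of $\Gamma_{j-1}$, identifying their poles with the ends of the edge. Let $\Gamma_j^+$ be $\Gamma_j$ with an added edge between its poles.

The cone is two-terminal series-parallel with respect to its root and apex, so all these graphs are series-parallel. The poles of $\Gamma_j$ are at distance $2(s+1)^j$. For fixed $j$, the graph has $2^{O(s)}$ vertices.

\begin{lemma}
\label{lem:gamma}
Put $M_0=3$ and $M_j=2M_{j-1}+3$. For every $s$, a path or cycle obtained by contracting $\Gamma_j^+$ has at most $M_j$ vertices.
\end{lemma}
\begin{proof}
The case $j=0$ is clear. For $j\ge1$, fix such a contraction. The \emph{skeleton} is the top-level cone together with the edge from its root to its apex. Call a bag \emph{main} if it contains a skeleton vertex, and call its set of skeleton vertices its \emph{trace}. Each trace is connected in the skeleton, since a path can enter or leave a copy of $\Gamma_{j-1}$ only through its poles.

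The ends of a skeleton edge lie in equal or adjacent bags. This is clear for the added edge. If it failed for another edge, at most two bags, containing neither end, would separate the ends. Each of these bags is connected, so it meets at most one of the three copies replacing the edge. The remaining copy would still connect the ends. It follows that the main bags are consecutive, and that the traces contract the skeleton to a graph of maximum degree at most two.

Every other trace is adjacent in the skeleton to the trace of the apex. Otherwise it is a subtree containing neither the root nor a leaf, so at least three tree edges leave it. They end in traces that avoid the apex and are therefore subtrees. These traces are distinct because the tree has no cycle, contradicting the degree bound. There are thus at most three main bags.

The other bags form at most two maximal runs of consecutive bags. The union of a run is connected and avoids the skeleton, so it lies in one copy of $\Gamma_{j-1}$ and avoids its poles. Its complement in $\Gamma_j^+$ is connected. Within the copy, this complement becomes connected once the poles are joined by an edge. Taking it as one bag contracts $\Gamma_{j-1}^+$ to a path or cycle containing the run. Each run therefore has at most $M_{j-1}$ bags.
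\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intermediate}]
Fix $j\ge2$, and let $\mathcal C_j$ consist of all contractions of $\Gamma_j^+$, over all $s$. A spider contracts to a long path and a flower to a long cycle. By Lemma~\ref{lem:gamma} and Theorem~\ref{thm:dichotomy}, both games are solvable in quasi-polynomial time on $\mathcal C_j$. Under ETH they are therefore not NP-hard there.

For each edge of the top-level cone, remove the nonpole vertices of one of its three copies. The remaining set is connected. Each removed part contains a vertex at distance $(s+1)^{j-1}$ from it, namely the midpoint of a shortest path between the poles of that copy. We obtain a $(2^s,s^{j-1})$-hub. For large $L$, Lemma~\ref{lem:hardness} thus applies with $s=\lceil L^{1/(j-1)}\rceil$. A $2^{O((\log N)^e)}$-time algorithm for either game on $\mathcal C_j$ would solve MSCS in $2^{O(L^{e/(j-1)})}$ time. Now 3-SAT with $n$ variables reduces to MSCS with $L=O(n^\gamma)$ for a constant $\gamma$. Choosing $j>\gamma e+1$ contradicts ETH.
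\end{proof}

The same graphs show that the exponent of $\log N$ in Corollary~\ref{cor:diameter} must tend to infinity with $\ell$.

\subsection{The Role of the Excluded Minor}
\begin{proposition}
\label{prop:nominor}
Three-color Fixed-Flood-It is NP-complete on a contraction-closed class that contains neither $\Sp_{70}$ nor $\Fl_{70}$.
\end{proposition}
\begin{proof}
Take a CNF formula with $n$ variables, and use the colors $1,2$ as truth values. To \emph{connect} two vertices in color $a$ means to add a new common neighbor of color $a$.

Create vertices $z_0,\dots,z_n$ of color $0$, and connect each $z_{i-1}$ to $z_i$ in both colors $1$ and $2$. For each clause $C$, create states $(C,i,\sigma)$ of color $0$ for $1\le i\le n$ and $\sigma\in\{0,1\}$. Its initial state $(C,0,0)$ is $z_0$. For $a\in\{1,2\}$, connect each state $(C,i-1,\sigma)$ to $(C,i,\sigma')$ in color $a$. Here $\sigma'=1$ exactly when $\sigma=1$ or the value $a$ of variable $i$ satisfies $C$. For $i\ge1$, also connect each $(C,i,\sigma)$ to $z_i$ in color $1$. Finally, attach to $(C,n,1)$ a pendant path colored $(120)^3$. The coloring is proper. The pivot is $z_0$ and the budget is $2n+9$.

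For a satisfying assignment, the word $a_10a_20\cdots a_n0$ absorbs all $z_i$ and all $(C,n,1)$. Every vertex outside the pendant paths is within distance three of some $z_i$, so $(120)^3$ finishes the board. Conversely, a walk from $z_0$ to the end of the pendant path of $C$ has length at least $2n+9$. With equality, it advances the index every two steps and passes only through states of $C$. A solution within the budget must be exactly the color word of such a walk, for every $C$. It therefore specifies a satisfying assignment.

It remains to show that these graphs have no $(3,35)$-hub. Since hubs lift from contractions, their contractions will then form the required class. Let $P$ be a shortest path through $z_0,\dots,z_n$. Every vertex is within distance $11$ of $P$. A $(3,35)$-hub $A$ would give vertices $p_1,p_2,p_3$, in this order on $P$, that lie in distinct components of $G-A$ at distance at least $24$ from $A$. Some path from $p_1$ to $p_3$ avoids the component of $p_2$, and so stays at distance at least $24$ from $p_2$. Map each of its vertices to a nearest vertex of $P$. Consecutive images are at most $23$ apart along $P$, so some image is within distance $11$ of $p_2$. The path then comes within distance $22$ of $p_2$, a contradiction.
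\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}
Three-color flooding is tractable when every growing region advances through a small separator and leaves only a shallow part of the board behind. Fixed-height grids are one instance of this condition. On minor-free boards, its failure produces many deep components attached to one connected set, and these encode common supersequences. Under contraction, the components simplify to paths or cycles at a polylogarithmic loss in depth. That loss is unavoidable, and it accounts for the intermediate classes.

Three questions remain. First, we have not determined exactly which classes on the quasi-polynomial side of Theorem~\ref{thm:dichotomy} admit polynomial algorithms. Second, Proposition~\ref{prop:nominor} shows that a classification without an excluded minor needs at least one further obstruction. Third, with four or more colors even the shallow part of a board can carry a hard instance, so a classification for larger palettes will require a different parameter.

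\begin{thebibliography}{99}
\bibitem{BV} A.~E. Brouwer and H.~J. Veldman. Contractibility and NP-completeness. \emph{J. Graph Theory} 11, 1987.
\bibitem{CJMS} R.~Clifford, M.~Jalsenius, A.~Montanaro, and B.~Sach. The complexity of flood filling games. \emph{Theory Comput. Syst.} 50, 2012. arXiv:1001.4420.
\bibitem{DRS} M.~Darm\"untzel, C.~Rosenke, and M.~Scheibner. Flood-It with jewelry: characterizing the game complexity for cograph generalizations. arXiv:2606.23837, 2026.
\bibitem{FSPS} M.~R. Fellows, U.~S. Souza, F.~Protti, and M.~Dantas da Silva. Tractability and hardness of flood-filling games on trees. \emph{Theoret. Comput. Sci.} 576, 2015.
\bibitem{GP} A.~Georgakopoulos and P.~Papasoglu. Graph minors and metric spaces. arXiv:2305.07456, 2023.
\bibitem{Hebrard} J.-J. H\'ebrard. An algorithm for distinguishing efficiently bit-strings by their subsequences. \emph{Theoret. Comput. Sci.} 82, 1991.
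\bibitem{Hon} W.-K. Hon, T.~Kloks, F.-H. Liu, H.-H. Liu, and H.-L. Wang. Flood-It on AT-free graphs. arXiv:1511.01806, 2015.
\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.} 62, 2001.
\bibitem{LNT} A.~Lagoutte, M.~Noual, and E.~Thierry. Flooding games on graphs. \emph{Discrete Appl. Math.} 164, 2014.
\bibitem{LT} A.~Lagoutte and S.~Tavenas. The complexity of Shortest Common Supersequence for inputs with no identical consecutive letters. arXiv:1309.0422, 2013.
\bibitem{Marx} D.~Marx. Can you beat treewidth? \emph{Theory Comput.} 6, 2010.
\bibitem{MSgraphs} K.~Meeks and A.~Scott. The complexity of flood-filling games on graphs. \emph{Discrete Appl. Math.} 160, 2012. arXiv:1101.5876.
\bibitem{MS2n} K.~Meeks and A.~Scott. The complexity of Free-Flood-It on $2\times n$ boards. \emph{Theoret. Comput. Sci.} 500, 2013. arXiv:1101.5518.
\bibitem{MStrees} K.~Meeks and A.~Scott. Spanning trees and the complexity of flood-filling games. \emph{Theory Comput. Syst.} 54, 2014. arXiv:1203.2538.
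\bibitem{Monien} B.~Monien. How to find long paths efficiently. \emph{Ann. Discrete Math.} 25, 1985.
\bibitem{RS} C.~Rosenke and M.~Scheibner. Fanciful figurines flip Free Flood-It: polynomial-time miniature painting on co-gem-free graphs. arXiv:2602.00690, 2026.
\bibitem{Zhou} Y.~Zhou. Three-color Free-Flood-It on fixed-height grids is polynomial-time solvable. arXiv:2609.37118, 2026.
\end{thebibliography}

\end{document}
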